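\documentclass{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cont}{\mathfrak{c}}

\begin{document}

\title{Closed Subgroups of Polish Groups with Ample Generics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Polish group has \textit{ample generics} if its action by simultaneous conjugation on each of its finite powers has a comeager orbit. Kechris and Rosendal showed that this property has strong consequences, automatic continuity among them. For some years all known examples were closed subgroups of the infinite symmetric group. Ka\"ichouh and Le Ma\^itre, and independently Malicki, then found others. Their groups are still \textit{quasi non-archimedean}, so none of them contains the real line or the circle, and the question arose whether this is unavoidable.

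We prove that every Polish group is topologically isomorphic to a closed subgroup of a Polish group with ample generics. It follows that there is a universal Polish group with ample generics, which can be taken path-connected and locally path-connected. In particular, a Polish group with ample generics need not be quasi non-archimedean. These results are deduced from an embedding theorem for arbitrary Hausdorff topological groups: every infinite group $G$ is a closed subgroup of a group $K$ of the same weight such that, for each $n$, one orbit of simultaneous conjugation is open and dense in $K^n$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}

Group topologies in this article are Hausdorff. We write $w(G)$, $d(G)$ and $\chi(G)$ for the weight, density and character of a topological group $G$. A group is \textit{Polish} if it is separable and completely metrizable. Every group $H$ acts on $H^n$ by
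$$
t\cdot(h_1,\ldots,h_n)=(th_1t^{-1},\ldots,th_nt^{-1}),
$$
and the orbits of this action are the \textit{diagonal conjugacy classes}. A Polish group $H$ has \textit{ample generics} if $H^n$ contains a comeager diagonal conjugacy class for every $n\geq 1$.

The notion comes from the work of Hodges, Hodkinson, Lascar and Shelah \cite{HHLS} and received its present form from Kechris and Rosendal \cite{KR}. A group with ample generics has the small index property, and all its homomorphisms to separable groups are continuous \cite{KR}. The classical examples include the symmetric group $S_\infty$, the automorphism group of the random graph \cite{HHLS} and the homeomorphism group of the Cantor set \cite{Kw}. They are \textit{non-archimedean}, that is, isomorphic to closed subgroups of $S_\infty$.

Kechris and Rosendal asked whether there are examples of any other kind. Ka\"ichouh and Le Ma\^itre \cite{KLM} and Malicki \cite{Mal} showed that there are. Their examples are groups of measurable functions with values in a group having ample generics, full groups of certain type III equivalence relations, and Polishable subgroups of $S_\infty$. The groups obtained in these ways from the classical ones keep a trace of the non-archimedean property: a fixed number of sufficiently small elements always generates a small subgroup. Such groups are called \textit{quasi non-archimedean} (Definition~\ref{Def:QNA}). This led to the question whether every Polish group with ample generics is quasi non-archimedean (see \cite{KLM} and \cite{GLM}). A positive answer would exclude the line $\R$ and the circle $\T$ as subgroups. The general form of the problem is to determine which Polish groups embed in groups with ample generics.

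The usual ways of enlarging a Polish group do not solve this problem. By a theorem of Kwiatkowska and Malicki \cite{KM}, the group of measurable functions with values in $G$ has ample generics only when $G$ already has them. The isometry group of the Urysohn space contains every Polish group, but Kechris proved that its conjugacy classes are meager (see \cite{GW}). Ben Yaacov, Berenstein and Melleray \cite{BBM} obtained a weaker, approximate form of ample generics for several large groups, including the unitary group of $\ell^2$. The group of increasing homeomorphisms of $[0,1]$ contains $\R$ and has a comeager conjugacy class \cite{GW}, but this concerns only $n=1$. We know of no earlier example of a group with ample generics that contains $\R$ or $\T$.

We show that ample generics put no restriction at all on closed subgroups. According to Theorem~\ref{Th:Main}, \textit{every Polish group is a closed subgroup of a Polish group with ample generics}.

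Our starting point is the method by which Leiderman, Morris and Tkachenko \cite[Theorems~4.1 and~4.3]{LMT} embed precompact groups in separable pseudocompact groups. They place the given group on the diagonal of a large power and adjoin countably many independent elements. These elements supply a global property, in their case separability, while words in them are controlled one coordinate at a time, so that the diagonal copy stays closed. We apply this scheme to conjugacy. The independent elements now permute the coordinates of the power, and the step is repeated infinitely many times.

The construction is carried out in Section~\ref{Sec:Wr}. Its algebraic part rests on a classical fact: a cocycle over a free action on a set is a coboundary. In wreath products this has been used since the work of B.\,H.~Neumann and H.~Neumann \cite{NN}. The new ingredient is the topology of Lemma~\ref{Le:top}. In it the adjoined elements tend to the identity, their free action survives small perturbations, and the element that conjugates a perturbation away depends continuously on that perturbation.

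Section~\ref{Sec:Emb} contains the embedding theorems. We first prove in Theorem~\ref{Th:Open} that an arbitrary topological group is a closed subgroup of a group with an \textit{open} dense diagonal conjugacy class in each finite power. The main theorem follows by completion, and Corollary~\ref{Cor:Univ} provides a path-connected universal Polish group with ample generics. In Section~\ref{Sec:QNA} we answer the question on quasi non-archimedean groups in the negative (Corollary~\ref{Cor:QNA}) and indicate two limits of the method.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background Results}\label{Background}

Here we state the known results on which the proofs depend. Neighborhoods are not required to be open.

\begin{proposition}\label{Pro:Base}{\rm (Bourbaki, \cite[Chapter~III, \S1.2]{Bou})}
Let $\mathcal W$ be a downward directed family of symmetric subsets of a group $\Gamma$ with $\bigcap\mathcal W=\{e\}$. Suppose that for all $W\in\mathcal W$ and $g\in\Gamma$ there is $W'\in\mathcal W$ such that $W'W'\subseteq W$ and $g^{-1}W'g\subseteq W$. Then $\mathcal W$ is a neighborhood base at $e$ for a Hausdorff group topology on $\Gamma$.
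\end{proposition}

\begin{theorem}\label{Th:Std}{\rm (See \cite[Chapters~3--5]{AT})}
Let $K$ be a topological group.
\begin{enumerate}
\item[{\rm (a)}] $w(K)\leq d(K)\cdot\chi(K)$.
\item[{\rm (b)}] If $K$ is first countable, then it is metrizable, and its Ra\u{\i}kov completion $\varrho K$ is a completely metrizable group of the same weight that contains $K$ as a dense subgroup.
\item[{\rm (c)}] Every completely metrizable subgroup of $K$ is closed in $K$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Th:Kur}{\rm (Kuratowski, \cite[Theorem~3.8]{Kec})}
Let $A$ be a dense subset of a metrizable space $X$. Every continuous mapping of $A$ to a completely metrizable space extends continuously over a $G_\delta$-subset of $X$ containing $A$.
\end{theorem}

The statements above suffice for Theorems~\ref{Th:Open} and~\ref{Th:Main}. The remaining ones are needed only for corollaries.

\begin{theorem}\label{Th:Usp}{\rm (Uspenskij, \cite{Usp})}
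The homeomorphism group of the Hilbert cube is a Polish group that contains a topologically isomorphic copy of every second countable group.
\end{theorem}

For a Polish group $H$, let $L^0(H)$ be the group of classes of Lebesgue measurable functions from $[0,1]$ to $H$, with the topology of convergence in measure. This is the completion of the Hartman--Mycielski group of step functions \cite{HM}. It is Polish, path-connected and locally path-connected, and the constant functions form a closed copy of $H$.

\begin{theorem}\label{Th:KLM}{\rm (Ka\"ichouh--Le Ma\^itre, \cite{KLM})}
If a Polish group $H$ has ample generics, then so does $L^0(H)$.
\end{theorem}

\begin{theorem}\label{Th:KR}{\rm (Kechris--Rosendal, \cite{KR})}
Every homomorphism from a Polish group with ample generics to a separable topological group is continuous.
\end{theorem}

\begin{theorem}\label{Th:Meg}{\rm (Megrelishvili, \cite{Meg})}
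Every strongly continuous unitary representation of the Polish group of increasing homeomorphisms of $[0,1]$ is trivial.
\end{theorem}

A group is \textit{$\omega$-narrow} if each neighborhood of the identity has countably many translates that cover the group.

\begin{theorem}\label{Th:LMT}{\rm (Leiderman--Morris--Tkachenko, \cite[Proposition~5.1 and Theorem~6.1]{LMT})}
A topological group $G$ embeds as a closed subgroup in a separable topological group if and only if $G$ is $\omega$-narrow and $w(G)\leq\cont$.
\end{theorem}

\begin{definition}\label{Def:QNA}(Gelander--Le Ma\^itre, \cite{GLM})
A topological group is \textit{quasi non-archimedean} if for every neighborhood $U$ of the identity and every $n\geq1$ there is a neighborhood $V$ of the identity such that any $n$ elements of $V$ generate a subgroup contained in $U$.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Diagonal limits of wreath products}\label{Sec:Wr}

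Throughout this section $G$ is a fixed topological group. We denote by $F_k$ the free group on the letters $a_1,\ldots,a_k$, so that $F_n\subseteq F_k$ for $n\leq k$. The length of a reduced word $v$ is $|v|$.

It is much easier to produce an open diagonal conjugacy class than one that is open and dense. We describe the easy case first, since it shows the mechanism.

\begin{example}\label{Ex:One}
Let the discrete group $F_n$ act on the power $G^{F_n}$ by left shifts. The diagonal of this power is a closed copy of $G$ in the wreath product $G^{F_n}\rtimes F_n$. The tuples $(f_1a_1,\ldots,f_na_n)$ with $f_i\in G^{F_n}$ form an open set, and each of them is conjugate to $(a_1,\ldots,a_n)$. Indeed, an element $b\in G^{F_n}$ satisfies $ba_ib^{-1}=f_ia_i$ exactly when $b(a_iv)=f_i(a_iv)b(v)$ for all $v\in F_n$. These equations can be solved one edge at a time, because the Cayley graph of $F_n$ is a tree.
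\end{example}

For density we need such letters arbitrarily close to the identity, so we use infinitely many free groups at once. Let $Y$ be the set of all $y=(y_k)\in\prod_{k\geq1}F_k$ such that $y_k$ is the empty word for all but finitely many $k$. Put $Y_m=F_1\times\cdots\times F_m$ and $y|m=(y_1,\ldots,y_m)$; the set $Y_0$ is a singleton. For $y\in Y$ and an integer $r\geq0$, let
$$
\ell(y)=\sum_{k\geq1}2^{-k}|y_k|\quad\text{and}\quad B_r=\{y\in Y:\ell(y)\leq r\}.
$$
If $y\in B_r$, then $|y_k|\leq 2^kr$ for each $k$. Therefore
\begin{equation}\label{Eq:fin}
\{y|m: y\in B_r\}\ \text{ is finite for all $m$ and $r$.}
\end{equation}

Given $m\geq0$, write the points of $Y$ as $y=(u,z)$, where $u=y|m$ and $z=(y_k)_{k>m}$. Let $\Gamma_m$ be the group of all permutations of the set $Y\times G$ that have the form
\begin{equation}\label{Eq:form}
(u,z,\gamma)\longmapsto(\sigma(u),z,f(u)\gamma),
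\end{equation}
where $\sigma$ is any permutation of $Y_m$ and $f\colon Y_m\to G$ is any function. Thus $\Gamma_m$ is the unrestricted wreath product of $G$ and the symmetric group of $Y_m$. It lies in $\Gamma_{m+1}$ as the diagonal of the subgroup $(\Gamma_m)^{F_{m+1}}$. We identify $\Gamma_0$ with $G$ and put
$$
\Gamma=\bigcup_{m\geq0}\Gamma_m .
$$

The group $\Gamma$ acts on $Y$, and each $g\in\Gamma$ can be written as $g(y,\gamma)=(gy,f_g(y)\gamma)$. Let $Z$ be the topological group $G\times\R$, written multiplicatively, and define
$$
c(g,y)=\bigl(f_g(y),\,\ell(gy)-\ell(y)\bigr)\in Z.
$$
Two properties of $c$ are immediate from the definitions:
\begin{gather}
c(gh,y)=c(g,hy)\,c(h,y)\quad\text{for all $g,h\in\Gamma$ and $y\in Y$};\label{Eq:coc}\\
\text{if $g\in\Gamma_m$, then $c(g,y)$ depends only on $y|m$.}\label{Eq:dep}
\end{gather}

Consider also the decreasing sequence of subgroups
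$$
N_r=\{g\in\Gamma: (gy)|r=y|r\ \text{ for all } y\in Y\}.
$$
For each $g\in\Gamma_r$ there is a permutation $\sigma$ of $Y_r$ with $(gy)|r=\sigma(y|r)$ for all $y\in Y$. Hence
\begin{equation}\label{Eq:norm}
\Gamma_r\ \text{ normalizes }\ N_r .
\end{equation}
Finally, for $r\geq0$ and a neighborhood $U$ of the identity in $Z$, put
\begin{align*}
V(r,U)&=\{g\in N_r: c(g,y)\in U\ \text{ for all } y\in B_r\},\\
W(r,U)&=V(r,U)\cap V(r,U)^{-1}.
\end{align*}
These sets decrease when $r$ increases or $U$ decreases.

\begin{lemma}\label{Le:top}
The sets $W(r,U)$ form a neighborhood base at the identity for a Hausdorff group topology on $\Gamma$. In this topology each $N_r$ is open, and $\chi(\Gamma)\leq\chi(G)\cdot\aleph_0$.
\end{lemma}

\begin{proof}
We check the hypotheses of Proposition~\ref{Pro:Base}. The sets $W(r,U)$ are symmetric, contain the identity and form a downward directed family. If $g$ belongs to all of them, then $gy=y$ and $f_g(y)=e$ for every $y\in Y$, so $g$ is the identity.

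Fix $r$ and $U$. Choose a neighborhood $U'\subseteq G\times[-1,1]$ of the identity in $Z$ with $U'U'\subseteq U$. Let $g,h\in V(r+1,U')$ and $y\in B_r$. Since $c(h,y)\in U'$, we have $hy\in B_{r+1}$. By \eqref{Eq:coc}, $c(gh,y)\in U'U'\subseteq U$, and so $gh\in V(r,U)$. Applying this to inverses as well, we obtain
$$
W(r+1,U')\,W(r+1,U')\subseteq W(r,U).
$$

Now let $g\in\Gamma_m$. By \eqref{Eq:fin} and \eqref{Eq:dep}, the set $E=\{c(g,y):y\in B_r\}$ is finite. In particular $\ell$ is bounded on $gB_r$, so there is $r''\geq\max\{r,m\}$ with $gB_r\subseteq B_{r''}$. Choose a neighborhood $U''$ of the identity in $Z$ such that $b^{-1}U''b\subseteq U$ for all $b\in E$.

Take $h\in V(r'',U'')$ and put $h'=g^{-1}hg$. Then $h'\in N_{r''}$ by \eqref{Eq:norm}. Let $y\in B_r$. From $gh'=hg$ and \eqref{Eq:coc} we get
$$
c(g,h'y)\,c(h',y)=c(h,gy)\,c(g,y).
$$
As $(h'y)|m=y|m$, the elements $c(g,h'y)$ and $c(g,y)$ are equal to the same $b\in E$. Hence
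$$
c(h',y)=b^{-1}c(h,gy)\,b\in b^{-1}U''b\subseteq U.
$$
So $g^{-1}V(r'',U'')g\subseteq V(r,U)$, and therefore $g^{-1}W(r'',U'')g\subseteq W(r,U)$.

The subgroup $N_r$ is open because it contains $W(r,Z)$. The bound on $\chi(\Gamma)$ holds because $U$ may be taken from a fixed neighborhood base at the identity of $Z$.
\end{proof}

From now on $\Gamma$ carries this topology. For $1\leq i\leq k$, let $s_{k,i}\in\Gamma_k$ be the permutation of $Y\times G$ that replaces $y_k$ with $a_iy_k$ and changes nothing else. These are the independent elements that we adjoin to the diagonal.

\begin{lemma}\label{Le:closed}
{\rm (a)} The topology of $\Gamma$ induces on $G=\Gamma_0$ its original topology, and $G$ is closed in $\Gamma$.

{\rm (b)} For each $i\geq 1$, the elements $s_{k,i}$ converge to the identity as $k\to\infty$.
\end{lemma}

\begin{proof}
(a) If $g\in G$, then $g\in N_r$ for all $r$ and $c(g,y)=(g,0)$ for all $y$. So $G\cap V(r,U)=\{g\in G:(g,0)\in U\}$, which gives the first assertion.

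For a fixed $y\in Y$, the mapping $g\mapsto c(g,y)$ is continuous on $\Gamma$. Indeed, if $r\geq\ell(gy)$ and $h\in W(r,U)$, then $c(hg,y)\in Uc(g,y)$ by \eqref{Eq:coc}. The open subgroups $N_r$ are closed. An element $g\in\Gamma$ lies in $G$ if and only if it belongs to every $N_r$ and $c(g,y)=c(g,y')$ for all $y,y'\in Y$. Hence $G$ is closed.

(b) Both $s_{k,i}$ and its inverse belong to $N_{k-1}$, and for each of them all values of $c$ lie in $\{e\}\times\{-2^{-k},2^{-k}\}$. So $s_{k,i}\in W(r,U)$ for all sufficiently large $k$.
\end{proof}

For $1\leq n\leq k$, let
$$
R_{n,k}=\{\bar p=(p_1,\ldots,p_n)\in\Gamma^n: (p_iy)_k=a_iy_k\ \text{ for all $y\in Y$ and $i\leq n$}\}.
$$
This set contains the tuple $\bar s_{n,k}=(s_{k,1},\ldots,s_{k,n})$. It is invariant under left multiplication by the open subgroup $(N_k)^n$ of $\Gamma^n$, and is therefore \textit{open} in $\Gamma^n$.

For $v\in F_n$ and $\bar p\in\Gamma^n$, we denote by $v[\bar p]$ the image of $v$ under the homomorphism $F_n\to\Gamma$ that sends $a_i$ to $p_i$. If $\bar p\in R_{n,k}$, then
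\begin{equation}\label{Eq:word}
(v[\bar p]\,y)_k=vy_k\quad\text{for all $v\in F_n$ and $y\in Y$.}
\end{equation}
The next proposition is the heart of the article.

\begin{proposition}\label{Pro:conj}
Let $1\leq n\leq k$. There is a continuous mapping $\tau_{n,k}\colon R_{n,k}\to\Gamma$ such that $\tau_{n,k}(\bar q)\cdot\bar s_{n,k}=\bar q$ for every $\bar q\in R_{n,k}$.
\end{proposition}

\begin{proof}
Choose a set $S$ of representatives of the right cosets of $F_n$ in $F_k$. Every $b\in F_k$ is uniquely written as $b=\theta(b)b'$ with $\theta(b)\in F_n$ and $b'\in S$. Clearly $\theta(vb)=v\theta(b)$ for $v\in F_n$. The sets
$$
X_v=\{(y,\gamma)\in Y\times G:\theta(y_k)=v\},\qquad v\in F_n,
$$
form a partition of $Y\times G$.

Let $\bar p,\bar q\in R_{n,k}$. By \eqref{Eq:word}, the element $t_v=v[\bar q]\,v[\bar p]^{-1}$ of $\Gamma$ does not change the coordinate $y_k$ of any point. So it maps $X_v$ onto itself. We can therefore define a permutation $t=T(\bar q,\bar p)$ of $Y\times G$ by
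$$
t(x)=t_v(x)\quad\text{for } x\in X_v .
$$
Its inverse coincides with $t_v^{-1}$ on $X_v$.

Choose $m\geq k$ such that all entries of $\bar p$ and $\bar q$ lie in $\Gamma_m$. Then each $t_v$ has the form \eqref{Eq:form} for this $m$, and the index $v=\theta(y_k)$ is determined by $y|m$. Hence $t$ also has the form \eqref{Eq:form}, that is, $t\in\Gamma_m$.

If $x\in X_v$ and $i\leq n$, then $p_i(x)\in X_{a_iv}$, whence
$$
tp_i(x)=q_i\,v[\bar q]\,v[\bar p]^{-1}p_i^{-1}p_i(x)=q_it(x).
$$
This shows that $T(\bar q,\bar p)\cdot\bar p=\bar q$. Comparing the two sides on each $X_v$, we also see that
\begin{equation}\label{Eq:chain}
T(\bar q',\bar p)=T(\bar q',\bar q)\,T(\bar q,\bar p)\quad\text{for all }\bar p,\bar q,\bar q'\in R_{n,k}.
\end{equation}

\medskip\noindent
{\bf Claim.} \textit{For each fixed $\bar p\in R_{n,k}$, the element $T(\bar q,\bar p)$ tends to the identity as $\bar q\to\bar p$.}
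\medskip

Let a neighborhood $W(r,U)$ be given. Increasing $r$, we may assume that $\bar p\in(\Gamma_r)^n$. By \eqref{Eq:fin}, the set $A=\{\theta(y_k):y\in B_r\}$ is a finite subset of $F_n$. Consider the tuples $\bar q\in R_{n,k}$ such that
\begin{enumerate}
\item[(i)] $q_i\in N_rp_i$ for each $i\leq n$;
\item[(ii)] $v[\bar q]\,v[\bar p]^{-1}\in W(r,U)$ for each $v\in A$.
\end{enumerate}
They form a neighborhood of $\bar p$, since $N_r$ is open, $A$ is finite and the group operations of $\Gamma$ are continuous. Take such a tuple $\bar q$, and let $t$ and $t_v$ be as above.

By \eqref{Eq:norm} and (i), all $p_i$ and $q_i$ lie in the normalizer of $N_r$, and $p_i$ and $q_i$ have the same image in the quotient of this normalizer by $N_r$. So $t_v\in N_r$ for \textit{every} $v\in F_n$, and hence $t\in N_r$. If $y\in B_r$, then $v=\theta(y_k)$ belongs to $A$, and (ii) gives
$$
c(t,y)=c(t_v,y)\in U\quad\text{and}\quad c(t^{-1},y)=c(t_v^{-1},y)\in U.
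$$
Thus $t\in W(r,U)$, and the Claim is proved.

Put $\tau_{n,k}(\bar q)=T(\bar q,\bar s_{n,k})$. By \eqref{Eq:chain}, $\tau_{n,k}(\bar q')=T(\bar q',\bar q)\,\tau_{n,k}(\bar q)$. The Claim, applied at $\bar q$, shows that $\tau_{n,k}$ is continuous at $\bar q$.
\end{proof}

\begin{remark}
The two conditions that define $V(r,U)$ have different tasks. The condition $g\in N_r$ is imposed on all of $Y$, and this makes $R_{n,k}$ open. The condition on $c$ is imposed only on $B_r$. Errors in $G$ accumulate along long words, but only finitely many words are visible from $B_r$. The real component of $c$ keeps small elements from carrying $B_r$ far away, which is needed for the continuity of multiplication.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Embedding theorems}\label{Sec:Emb}

The group $\Gamma$ is too large for our purposes, so we keep only the part generated by the data in use. Let $K(G)$ be the smallest subgroup $K$ of $\Gamma$ that contains $G$ and all elements $s_{k,i}$ and satisfies
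$$
\tau_{n,k}(R_{n,k}\cap K^n)\subseteq K\quad\text{whenever } 1\leq n\leq k .
$$

\begin{lemma}\label{Le:K}
The group $K=K(G)$ has the following properties:
\begin{enumerate}
\item[{\rm (a)}] $d(K)\leq d(G)\cdot\aleph_0$;
\item[{\rm (b)}] for each $n\geq1$, the open set $\bigcup_{k\geq n}(R_{n,k}\cap K^n)$ is dense in $K^n$;
\item[{\rm (c)}] this set is contained in a single diagonal conjugacy class of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K_0$ be the subgroup generated by $G$ and the elements $s_{k,i}$. Let $K_{j+1}$ be generated by $K_j$ and the countably many sets $\tau_{n,k}(R_{n,k}\cap K_j^n)$. Then $K=\bigcup_jK_j$. Put $\kappa=d(G)\cdot\aleph_0$. The property of having density at most $\kappa$ passes to finite powers, open subspaces, continuous images and countable unions. It also passes from a subset of a topological group to the subgroup it generates. Since $R_{n,k}$ is open and $\tau_{n,k}$ is continuous, induction gives $d(K_j)\leq\kappa$ for all $j$. So $d(K)\leq\kappa$.

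(b) Let $\bar g\in K^n$, and choose $m\geq n$ with $\bar g\in(\Gamma_m)^n$. If $k>m$, the elements $g_i$ do not change the coordinate $y_k$. Hence
$$
(g_1s_{k,1},\ldots,g_ns_{k,n})\in R_{n,k}\cap K^n .
$$
These tuples converge to $\bar g$ by Lemma~\ref{Le:closed}(b).

(c) By Proposition~\ref{Pro:conj} and the definition of $K$, every element of $R_{n,k}\cap K^n$ is conjugate in $K$ to $\bar s_{n,k}$. The tuple $(s_{k,1}s_{k+1,1},\ldots,s_{k,n}s_{k+1,n})\in K^n$ belongs to both $R_{n,k}$ and $R_{n,k+1}$. So $\bar s_{n,k}$ and $\bar s_{n,k+1}$ are conjugate in $K$ for each $k\geq n$.
\end{proof}

\begin{theorem}\label{Th:Open}
Every topological group $G$ is topologically isomorphic to a closed subgroup of a topological group $K$ such that $K^n$ contains an open dense diagonal conjugacy class for every $n\geq1$. One can choose $K$ so that
$$
d(K)\leq d(G)\cdot\aleph_0,\qquad \chi(K)\leq\chi(G)\cdot\aleph_0,\qquad w(K)\leq w(G)\cdot\aleph_0 .
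$$
\end{theorem}

\begin{proof}
Take $K=K(G)$. By Lemma~\ref{Le:closed}(a), $G$ is a closed topological subgroup of $K$. By Lemma~\ref{Le:K}, the class of $\bar s_{n,n}$ contains an open dense subset of $K^n$. The class is the union of the conjugates of this subset, so it is itself open and dense. The three inequalities follow from Lemma~\ref{Le:K}(a), Lemma~\ref{Le:top} and Theorem~\ref{Th:Std}(a).
\end{proof}

This gives a sharper form of Theorem~\ref{Th:LMT}.

\begin{corollary}\label{Cor:narrow}
Every $\omega$-narrow group of weight at most $\cont$ is topologically isomorphic to a closed subgroup of a separable group that has an open dense diagonal conjugacy class in each finite power.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{Th:Open} to the separable group provided by Theorem~\ref{Th:LMT}.
\end{proof}

The group $K(G)$ need not be complete. The continuity of the mappings $\tau_{n,k}$ allows us to pass to its completion, and we obtain the main result.

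\begin{theorem}\label{Th:Main}
Every completely metrizable group $G$ is topologically isomorphic to a closed subgroup of a completely metrizable group $H$ with $w(H)\leq w(G)\cdot\aleph_0$ such that $H^n$ contains a comeager diagonal conjugacy class for every $n\geq1$. In particular, every Polish group is topologically isomorphic to a closed subgroup of a Polish group with ample generics.
\end{theorem}

\begin{proof}
The group $K=K(G)$ is first countable and has weight at most $w(G)\cdot\aleph_0$. By Theorem~\ref{Th:Std}, its completion $H=\varrho K$ is completely metrizable, has the same weight as $K$, and contains $G$ as a closed subgroup.

Fix $n\geq1$, and let $C$ be the diagonal conjugacy class of $\bar s_{n,n}$ in $H^n$. By Lemma~\ref{Le:K}(c), $\bar s_{n,k}\in C$ for all $k\geq n$. For each such $k$, choose an open set $O_k\subseteq H^n$ with $O_k\cap K^n=R_{n,k}\cap K^n$. Since $K^n$ is dense in $H^n$, the set $R_{n,k}\cap K^n$ is dense in $O_k$. By Lemma~\ref{Le:K}(b), the open set $O=\bigcup_{k\geq n}O_k$ is dense in $H^n$.

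The restriction of $\tau_{n,k}$ to $R_{n,k}\cap K^n$ is a continuous mapping to $H$. By Theorem~\ref{Th:Kur}, it has a continuous extension $\tau_k^*\colon D_k\to H$, where $D_k$ is a $G_\delta$-subset of $O_k$ containing $R_{n,k}\cap K^n$. The equality
$$
\tau_k^*(\bar q)\cdot\bar s_{n,k}=\bar q
$$
holds on a dense subset of $D_k$, and both of its sides are continuous in $\bar q$. So it holds on all of $D_k$, and $D_k\subseteq C$. Consequently
$$
H^n\setminus C\ \subseteq\ (H^n\setminus O)\cup\bigcup_{k\geq n}(O_k\setminus D_k).
$$
The first set on the right is nowhere dense. Each $O_k\setminus D_k$ is meager, because $D_k$ is a dense $G_\delta$-subset of the open set $O_k$. Hence $C$ is comeager in $H^n$.
\end{proof}

\begin{corollary}\label{Cor:Univ}
There exists a path-connected, locally path-connected Polish group $\mathbb H$ with ample generics such that the following are equivalent for a topological group $G$:
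\begin{enumerate}
\item[{\rm (a)}] $G$ is Polish;
\item[{\rm (b)}] $G$ is topologically isomorphic to a closed subgroup of some Polish group with ample generics;
\item[{\rm (c)}] $G$ is topologically isomorphic to a closed subgroup of $\mathbb H$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{Th:Main}, the homeomorphism group of the Hilbert cube embeds in a Polish group $H$ with ample generics. The group $\mathbb H=L^0(H)$ has ample generics by Theorem~\ref{Th:KLM}. According to Theorem~\ref{Th:Usp}, it contains a copy of every Polish group, and this copy is closed by Theorem~\ref{Th:Std}(c). So (a) implies (c). The implications from (c) to (b) and from (b) to (a) are clear.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups with ample generics vs quasi non-archimedean groups}\label{Sec:QNA}

We return to the question from the Introduction. The group $\mathbb H$ of Corollary~\ref{Cor:Univ} fails to be quasi non-archimedean, and the failure is visible in its algebraic structure.

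\begin{corollary}\label{Cor:QNA}
The Polish group $\mathbb H$ has ample generics and is not quasi non-archimedean. Even as an abstract group, $\mathbb H$ embeds neither in a separable quasi non-archimedean group nor in the unitary group of $\ell^2$.
\end{corollary}

\begin{proof}
We first recall why every continuous homomorphism $\varphi$ from $\R$ to a quasi non-archimedean group $Q$ is trivial (compare \cite{GLM}). Given a neighborhood $U$ of the identity in $Q$, take $V$ as in Definition~\ref{Def:QNA} with $n=1$. Every real number is an integer multiple of an element of $\varphi^{-1}(V)$, so $\varphi(\R)\subseteq U$. Since $U$ is arbitrary, $\varphi$ is trivial.

The group $\mathbb H$ contains a copy of $\R$. Hence it has no continuous injective homomorphism to a quasi non-archimedean group, and in particular it is not such a group itself. It also contains the group of increasing homeomorphisms of $[0,1]$. By Theorem~\ref{Th:Meg}, it has no continuous injective homomorphism to the unitary group of $\ell^2$ with the strong operator topology, which is separable. Theorem~\ref{Th:KR} removes the assumption of continuity for separable targets.
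\end{proof}

Even for $G=\T$, the group $H$ in Theorem~\ref{Th:Main} cannot be locally compact, since Wesolek \cite{Wes} proved that no non-trivial locally compact Polish group has a comeager conjugacy class. Two further limitations belong to our construction, and we do not know whether they are necessary.

Recall that a topological group $H$ is \textit{amenable} if there is a left invariant mean on the space of those bounded functions $f\colon H\to\R$ for which $\sup_{h\in H}|f(vh)-f(h)|\to0$ as $v\to e$.

\begin{proposition}\label{Pro:amen}
For every Polish group $G$, the group $H=\varrho K(G)$ is not amenable.
\end{proposition}

\begin{proof}
Let $K=K(G)$, and let $N$ be the closure of $N_2\cap K$ in $H$. Then $N$ is an open subgroup of $H$, $N\cap K=N_2\cap K$, and $H=NK$. Fix $y\in Y$. The formula $\phi(vg)=(gy)_2$, where $v\in N$ and $g\in K$, correctly defines a mapping $\phi\colon H\to F_2$ that is constant on each coset $Nh$. For $i=1,2$, the equality $\phi(s_{2,i}h)=a_i\phi(h)$ holds for $h\in K$, and hence for all $h\in H$ by continuity. If $\mu$ were a mean witnessing the amenability of $H$, then $f\mapsto\mu(f\circ\phi)$ would be a left invariant mean on the bounded functions on $F_2$. No such mean exists.
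\end{proof}

\begin{question}
Can an amenable Polish group with ample generics contain a copy of $\R$?
\end{question}

The open subgroup $N$ in the last proof is proper. So if $G$ is connected and non-trivial, the identity component of $\varrho K(G)$ is a proper non-trivial closed normal subgroup. The group $\mathbb H$ has such subgroups too, for instance the functions that are trivial on $[0,1/2]$.

\begin{question}
Is every Polish group a closed subgroup of a topologically simple Polish group with ample generics?
\end{question}

\end{document}
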